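\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\srt}{\mathsf S}
\newcommand{\cmp}{\mathsf C}

\title[Many second-class particles in ASEP]{Many second-class particles in ASEP.\\ Joint law and trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider multi-species ASEP on the integer lattice with an arbitrary initial condition. We show that the trajectories of all its particles are obtained from those of the fully colored step process by an explicit random sorting. At a fixed time this gives an exact formula for the joint distribution of any number of particles of any classes, extending the one-particle formula of Bufetov--Dordzhiev. In a rarefaction fan we identify the joint law of all limiting speeds. We also prove that a particle whose speed lies inside its fan stays forever on finitely many trajectories of the step process.
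\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
In the multi-species asymmetric simple exclusion process (ASEP), every site of $\ZZ$ holds one particle, and holes count as particles of the lowest priority. We name each particle by its initial site. An initial condition is then a total order $\prec$ on $\ZZ$, where $y\prec z$ means that $y$ has priority over $z$. Fix
\[
0<q<1,\qquad \gamma=1-q.
\]
Let $X_y(t)$ be the position of particle $y$, so that $X_y(0)=y$. When $X_z=X_y+1$, the two particles swap at rate $1$ if $y\prec z$ and at rate $q$ otherwise. We call $X$ the \emph{$\prec$-ASEP}.

A configuration with repeated classes is covered by breaking ties in favor of the particle which starts further left. The usual order of $\ZZ$ gives the fully colored \emph{step process}, which we always denote by $Y$.

Most earlier results on general initial conditions concern one second-class particle. For Bernoulli data forming a rarefaction fan, the law of its speed was found by Ferrari--Kipnis~\cite{FK} for TASEP ($q=0$) and by Ferrari--Gon\c{c}alves--Martin~\cite{FGM} for ASEP. For TASEP, almost sure convergence is due to Mountford--Guiol~\cite{MG}, and Ferrari--Pimentel~\cite{FP} represented the trajectory by a competition interface. General initial data were then treated by Ferrari--Martin--Pimentel~\cite{FMP} and Cator--Pimentel~\cite{CP}.

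For many particles, the best understood case is the step process. Its speed process was constructed by Amir--Angel--Valk\'o~\cite{AAV} for TASEP and by Aggarwal--Corwin--Ghosal~\cite{ACG} for ASEP. For finite perturbations of the step, Ghosal--Saenz--Zell~\cite{GSZ} and Borodin--Bufetov~\cite{BB} found limit laws of individual order statistics of several second-class particles.

The closest work is that of Bufetov--Dordzhiev~\cite{BD}. Their main theorem expresses the law of \emph{one} second-class particle at \emph{one} time, in an arbitrary background of particles and holes, through an ASEP started from a step. They deduce the limiting distribution in a rarefaction fan. They also announce a formula for a second-class and a third-class particle when $q=0$.

Here we treat \emph{all particles at all times, for every multi-species initial condition}. Theorem~\ref{thm:i-path} represents the whole process in terms of $Y$. Theorems~\ref{thm:i-table} and~\ref{thm:i-block} are the resulting finite-time formulas, and Theorem~\ref{thm:i-fan} is the application to rarefaction fans.

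\subsection{Random sorting}\label{sec:i-sort}
An \emph{inversion} is a pair $e=(y,z)$ with $y<z$ and $z\prec y$. Suppose that each site $y$ carries a real \emph{label} $\lambda_y$. The \emph{comparator} $\cmp_e$ replaces $(\lambda_y,\lambda_z)$ by $(\lambda_y\wedge\lambda_z,\lambda_y\vee\lambda_z)$ and keeps the other labels.

We list the inversions by growing a \emph{window} $W$, inserting the sites in the order $0,-1,1,-2,2,\ldots$.
\begin{itemize}
\item A site $y$ inserted on the left is compared with the sites $z\prec y$ of the window, in $\prec$-increasing order.
\item A site $y$ inserted on the right is compared with the sites $z\succ y$ of the window, in $\prec$-decreasing order.
\end{itemize}
Every inversion appears exactly once in this \emph{outward list}. Given \emph{marks} $\omega_e\in\{0,1\}$, we go through the list and apply $\cmp_e$ whenever $\omega_e=1$. Let $\srt_W(\lambda,\omega)$ be the labels obtained once the window $W$ is complete. We call the marks \emph{standard} if they are i.i.d.\ Bernoulli$(\gamma)$.

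\begin{theorem}[Theorem~\ref{thm:path}]\label{thm:i-path}
For every total order $\prec$ there are time-dependent marks $\omega(t)$, defined jointly with $Y$, with the following properties.
\begin{enumerate}
\item[(a)] For each $t$, the marks $\omega(t)$ are standard and independent of the entire process $Y$.
\item[(b)] Put $X^W(t)=\srt_W(Y(t),\omega(t))$. Almost surely, for every $y$ and $T$, the path $(X^W_y(t))_{t\le T}$ is the same for all large windows $W$. The limit
\[
X(t)=\lim_{W\uparrow\ZZ}\srt_W(Y(t),\omega(t)),\qquad t\ge0,
\]
is a $\prec$-ASEP.
\end{enumerate}
\end{theorem}

The marks evolve by an explicit rule, under which a mark is resampled only when the two labels it compares are neighboring integers.

At one time and for finitely many inversions, the sorting is multiplication in the Hecke algebra, as used in~\cite{BB,Buf}. This operation is also called the $q$-Demazure product~\cite{Tik}. To lift it to trajectories we use the two-particle case of a coupling of Bal\'azs--Sepp\"al\"ainen~\cite{BS}. Our observation is that this coupling can be driven by a mark which, at each time, is independent of the input process. Iterating it therefore produces independent marks.

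\subsection{Exact finite-time formula}\label{sec:i-exact}
Let $\sigma:\ZZ\to\{1,\ldots,m\}$ be any assignment of classes, with smaller classes having priority. Partition $\ZZ$ into intervals $I_1<\cdots<I_\ell$, and set
\[
N_t(i,j)=\#\{y:\sigma(y)=i,\ X_y(t)\in I_j\}\in\ZZ_{\ge0}\cup\{\infty\}.
\]

For an input $\eta\in\{1,\ldots,\ell\}^{\ZZ}$, we define the \emph{table chain} on $m\times\ell$ matrices $A$. It starts from $A=0$ and reads the sites $y=0,-1,1,\ldots$. At a site $y\le0$, put $c=\eta(y)$ and visit the rows $i=1,\ldots,\sigma(y)-1$ in turn. In row $i$, select the column $j<c$ with probability
\begin{equation}\label{eq:rule}
q^{A(i,1)+\cdots+A(i,j-1)}\bigl(1-q^{A(i,j)}\bigr),
\end{equation}
and select nothing with the remaining probability. If $j$ is selected, move one unit from the entry $(i,j)$ to the entry $(i,c)$, and then set $c=j$. After these visits, add one unit to the entry $(\sigma(y),c)$. At a site $y>0$, do the same with the orders of both rows and columns reversed. The rule \eqref{eq:rule} is the service rule of Martin's multi-type queue~\cite{Mar}.

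\begin{theorem}\label{thm:i-table}
Let $\eta_t$ be the $\ell$-species ASEP started from the step $\eta_0=j$ on $I_j$. The table chain with input $\eta_t$ almost surely has an entrywise limit $A_\infty$, and
\[
\bigl(N_t(i,j)\bigr)_{i,j}\overset{\mathrm d}=\bigl(A_\infty(i,j)\bigr)_{i,j}.
\]
In particular, if each of the particles $a_1,\ldots,a_k$ is alone in its class, then
\[
\PP\bigl(X_{a_1}(t)\in I_{j_1},\ldots,X_{a_k}(t)\in I_{j_k}\bigr)=\EE\prod_{r=1}^kA_\infty(\sigma(a_r),j_r).
\]
\end{theorem}

The second formula applies to any $k$ particles of any $\prec$-ASEP. Indeed, they split the other particles into at most $k+1$ intervals of $\prec$, and each of these can be merged into one class. Their joint distribution function thus needs a table of size at most $(2k+1)\times(k+1)$.

For adjacent second-class particles and one threshold there is a closed form. Place second-class particles at $0,\ldots,k-1$, and let $\zeta(y)\in\{0,1\}$ be an arbitrary background of holes and first-class particles elsewhere. Let $\eta^x_t$ be the single-species ASEP started from $\ind_{\{y\le x\}}$, and put
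\[
G_n^-=\sum_{y=-n}^{-1}\bigl(1-\zeta(y)-\eta_t^x(y)\bigr),\qquad
G_n^+=\sum_{y=k}^{k+n-1}\bigl(\zeta(y)+\eta_t^x(y)-1\bigr),\qquad
C=\sum_{y=0}^{k-1}\eta^x_t(y).
\]
We use the \emph{$q$-soft maximum} of~\cite{BD}. For a path $g$, this is the final value of a counter $Z$ with $Z_0=0$. At an up-step $g_{n+1}=g_n+1$ the counter increases by one with probability $q^{Z_n-g_n}$, and otherwise it does not move. The paths $G^\pm$ have finitely many up-steps. Let $D^\pm$ be their $q$-soft maxima, sampled independently given $\eta_t^x$.

Write $(u;q)_i=\prod_{n=0}^{i-1}(1-uq^n)$ and $b_i(\theta)=q^i(\theta;q)_i/(q;q)_i$. With $d=h+k-c$, define
\begin{equation}\label{eq:kernel}
K_k(\theta;h,r,c)=\sum_{i=0}^h\sum_{j=0}^{d-i}\theta^{k-i}\,b_i(\theta)\,b_j(\theta^{-1})\,q^{ic+(i+j)r}\,(q^{-h};q)_i\,(q^{i-d};q)_j .
\end{equation}

\begin{theorem}\label{thm:i-block}
Let $N$ be the number of second-class particles in $(-\infty,x]$ at time $t$. For $0<\theta\le1$,
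\[
\EE\,\theta^N=\EE\,K_k(\theta;D^-,D^+,C).
\]
\end{theorem}

The case $k=1$ is the main theorem of~\cite{BD}; see Remark~\ref{rem:one}.

\subsection{Rarefaction fan}\label{sec:i-fan}
For a particle $a$, set
\[
p_L(a)=\liminf_{n\to\infty}\frac{\#\{-n\le y<0:y\prec a\}}n,\qquad
p_R(a)=\limsup_{n\to\infty}\frac{\#\{0<y\le n:y\prec a\}}n,
\]
and
\[
v_L(a)=\gamma(1-2p_L(a)),\qquad v_R(a)=\gamma(1-2p_R(a)).
\]
We say that $a$ is \emph{in a fan} if $p_R(a)<p_L(a)$. The densities are not required to exist, and different particles may have different fans. Let $U_y=\lim_{t\to\infty} Y_y(t)/t$ be the ASEP speed process of~\cite{ACG}.

\begin{theorem}\label{thm:i-fan}
In the coupling of Theorem~\ref{thm:i-path} there are standard marks $\omega^*$, independent of $Y$, such that the following holds almost surely for every particle $a$ in a fan.
\begin{enumerate}
\item[(a)] The two limits below exist and agree:
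\[
V_a:=\lim_{t\to\infty}\frac{X_a(t)}t=\lim_{W\uparrow\ZZ}\srt_W(U,\omega^*)_a\in[v_L(a),v_R(a)].
\]
\item[(b)] If $v_L(a)<V_a<v_R(a)$, there is a finite random window $W$ such that
\[
X_a(t)=X_a^W(t)\in\{Y_y(t):y\in W\}\qquad\text{for all }t\ge0.
\]
\end{enumerate}
\end{theorem}

Part (a) gives the joint law of all the speeds: they are the randomly sorted speed process. Their joint distribution function inside the fans is computed by the table chain, whose input now records the interval of speeds containing $U_y$. For comparison, \cite[Theorem~1.3]{BD} gives convergence in distribution for one particle when the densities exist.

Part (b) is an exact identity between trajectories. It transfers almost sure asymptotic properties of the step trajectories to general initial conditions; see Corollary~\ref{cor:transfer}. In Section~\ref{sec:examples} we find the limit law of the fastest of $k$ second-class particles for a renewal background.

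\textbf{Scope.} Theorems~\ref{thm:i-path}, \ref{thm:i-table} and~\ref{thm:i-fan} also hold for $q=0$, with the same proofs and the convention $0^0=1$. Our coupling is not the basic coupling when $q>0$. Theorem~\ref{thm:i-fan}(b) makes no claim about speeds at the edges of the fan.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphical construction}
Give each bond two independent Poisson clocks, of rates $1$ and $q$. A ring of the first clock puts the particle of higher priority at the right end of the bond. A ring of the second puts it at the left end. The bonds with no ring during $[0,T]$ cut $\ZZ$ into finite intervals, which we call \emph{$T$-cells}. Up to time $T$, the motion in a cell depends only on its clocks and on the restriction of $\prec$ to it.

We will use three simple facts.
\begin{itemize}
\item Each particle jumps at rate at most $2$.
\item The sequence of paths $(Y_y(\cdot)-y)_{y\in\ZZ}$ is stationary and ergodic, being a factor of the i.i.d.\ clocks.
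\item Reflecting space and reversing all priorities preserves the dynamics.
\end{itemize}

\subsection{The step process}
The color-position symmetry \cite[Theorem~1.4]{AAV}, see also~\cite{BB}, states that for each $t$ the random bijection $Y(t)$ of $\ZZ$ satisfies
\begin{equation}\label{eq:cp}
Y(t)\overset{\mathrm d}=Y(t)^{-1}.
\end{equation}

We need two results of~\cite{ACG}, and only for the asymptotic statements. By their Theorem~1.1, the limits $U_y$ exist almost surely and are uniform on $[-\gamma,\gamma]$. Thus, for $|v|\le\gamma$,
\[
\PP(U_0>v)=\rho(v):=\tfrac12(1-v/\gamma),\qquad \EE(U_0-v)_+=\gamma\rho(v)^2.
\]
Next, let $h_t(x)=\#\{y\le0:Y_y(t)>x\}$. By their Proposition~B.1, for every $\varepsilon>0$ there is $\kappa>0$ such that
\[
\PP\bigl(h_t(x)\ge\gamma t\rho(x/t)^2+st^{1/3}\bigr)\le\kappa^{-1}e^{-\kappa s}
\]
for all large $t$, all $|x|\le(\gamma-\varepsilon)t$ and all $s\ge0$. We use only the following weaker consequence, uniform in the same range of $x$:
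\begin{equation}\label{eq:mean}
f_t(x):=\EE h_t(x)\le\gamma t\rho(x/t)^2+O(t^{1/2}).
\end{equation}

\section{Random sorting of trajectories}\label{sec:path}

\subsection{One inversion}
We first exchange the priorities of two particles.

\begin{lemma}\label{lem:flip}
Let $y<z$, and suppose that $z$ immediately follows $y$ in the order $\prec$. Let $\prec'$ be obtained by reversing this pair. Take independently a $\prec$-ASEP $X$, a rate-one Poisson clock $\Pi$, and i.i.d.\ Bernoulli$(\gamma)$ variables $\xi_0,\xi_1,\ldots$. Let $R(t)$ count the times in $[0,t]$ at which either
\begin{itemize}
\item $X_y-X_z$ jumps from $-1$ to $1$, or
\item $\Pi$ rings and $X_y-X_z=1$.
\end{itemize}
Put $\omega(t)=\xi_{R(t)}$. Then $X'(t)=\cmp_{(y,z)}^{\omega(t)}X(t)$ is a $\prec'$-ASEP, where $\cmp^0$ denotes the identity.
\end{lemma}

\begin{proof}
Since $y<z$, we have $X'(0)=X(0)$. First consider the dynamics on a finite interval containing $y$ and $z$. The configurations $X$ and $X'$ agree except possibly for the order of $y$ and $z$. There are three cases:
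\[
\begin{array}{c|l|l}
\text{state}&(X,\omega)&X'\\ \hline
0&X_y<X_z&X'_y<X'_z\\
1&X_y>X_z,\ \omega=1&X'_y<X'_z\\
2&X_y>X_z,\ \omega=0&X'_y>X'_z
\end{array}
\]
The mark is resampled on leaving state $0$. Hence $X$, together with the state, is a finite Markov chain.

A swap involving a third particle does not change the state. Its rate in $X'$ is the correct one for $\prec'$, because a third particle compares in the same way with $y$ and with $z$.

While $y$ and $z$ are neighbors, the state changes at the rates
\[
0\xrightarrow{\ \gamma\ }1,\quad 0\xrightarrow{\ q\ }2,\qquad
1\xrightarrow{\ q\ }0,\quad 1\xrightarrow{\ q\ }2,\qquad
2\xrightarrow{\ q\ }0,\quad 2\xrightarrow{\ \gamma\ }1.
\]
So state $2$ is entered at rate $q$ from each of the other states, and is left at rate $q+\gamma=1$. These are the rates at which the pair swaps under $\prec'$. All jump rates of $X'$ are therefore functions of $X'$ alone and equal those of the $\prec'$-ASEP. This proves the lemma on a finite interval.

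Now let the interval increase to $\ZZ$ in the graphical construction. By the decomposition into $T$-cells, each trajectory of $X$ on $[0,T]$ eventually stops changing. The same then holds for $X'$, and it also holds for the $\prec'$-ASEP. So the identity in law passes to the limit.
\end{proof}

The six rates above are those of \cite[Section~3]{BS} for two second-class particles. The resulting identity between one-time laws is the continuous-time form of \cite[Proposition~2.1]{BB}.

\subsection{All inversions}
Let $e_1,e_2,\ldots$ be a finite or infinite list of all the inversions of $\prec$, without repetitions. Let $\prec_n$ be the relation obtained from the usual order by reversing $e_1,\ldots,e_n$. We call the list \emph{admissible} if, for each $n$, the two sites of $e_n$ are consecutive in $\prec_{n-1}$. Each $\prec_n$ is then a total order.

The outward list is admissible. Indeed, a site inserted on the left immediately precedes the whole window in the current order, and the comparisons move it to its place one step at a time. The same holds on the right.

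Fix an admissible list. Take clocks $\Pi_n$ and Bernoulli$(\gamma)$ variables $\xi_{n,i}$, independent of each other and of $Y$. Put $X^{(0)}=Y$. Apply Lemma~\ref{lem:flip} to $X^{(n-1)}$ and $e_n$, using $\Pi_n$ and $(\xi_{n,i})_{i\ge0}$. This defines a counter $R_n$, a mark $\omega_{e_n}$ and a $\prec_n$-ASEP
\[
X^{(n)}(t)=\cmp_{e_n}^{\omega_{e_n}(t)}X^{(n-1)}(t).
\]

\begin{theorem}\label{thm:path}
For each $t$, the marks $\omega(t)$ are standard and independent of $Y$. Almost surely, for every $y$ and $T$, the path $(X_y^{(n)}(t))_{t\le T}$ stays in the $T$-cell of $y$ for all $n$, and it is the same for all large $n$. The limit $X$ is a $\prec$-ASEP.
\end{theorem}

Here and below, cells refer to the clocks of $Y$. For a finite list, the limit is the last process.

\begin{proof}
Let $\mathcal F_n$ be generated by $Y$, by all the clocks $\Pi_j$, and by the variables $\xi_{j,i}$ with $j\le n$. The index $R_n(t)$ is $\mathcal F_{n-1}$-measurable, while $(\xi_{n,i})_i$ is independent of $\mathcal F_{n-1}$. Therefore $\omega_{e_n}(t)=\xi_{n,R_n(t)}$ is Bernoulli$(\gamma)$ and independent of $\mathcal F_{n-1}$. It is also $\mathcal F_n$-measurable, which proves the first claim.

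For $t\le T$, the bijection $Y(t)$ preserves each $T$-cell. Suppose that $X^{(n-1)}(t)$ does so. If the sites of $e_n$ lie in different cells, their labels are already increasing and the comparator does nothing. Otherwise it acts within one cell. By induction, every $X^{(n)}(t)$ preserves the cells. The labels in a cell are affected only by the finitely many inversions inside it, so they stabilize.

Finally, $\prec_n$ agrees with $\prec$ on any given finite set for large $n$. If the $\prec_n$-ASEPs are instead built from one common family of clocks, their trajectories on $[0,T]$ therefore stabilize to those of the $\prec$-ASEP. This identifies the law of $X$.
\end{proof}

A comparator gives the smaller label to the site on the left. Consequently, for all integers $x,x'$,
\begin{equation}\label{eq:extremal}
\#\{y\le x:X_y(t)>x'\}\le\#\{y\le x:Y_y(t)>x'\}.
\end{equation}

\section{The exact joint distribution}\label{sec:exact}

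\subsection{Proof of Theorem~\ref{thm:i-table}}
The table chain is what remains of the sorting when we keep only the number of labels of each kind in each class.

\begin{lemma}\label{lem:table}
Let $\sigma$ be nondecreasing along $\prec$, let $\eta\in\{1,\ldots,\ell\}^{\ZZ}$, and let $\omega$ be standard marks. Then the matrices
\[
A_W(i,j)=\#\{y\in W:\sigma(y)=i,\ \srt_W(\eta,\omega)_y=j\}
\]
form the table chain with input $\eta$.
\end{lemma}

\begin{proof}
A site $y$ inserted on the left starts with the label $\eta(y)$. It meets the classes $1,\ldots,\sigma(y)-1$ of the window one after another, using fresh marks.

Suppose that it enters class $i$ with label $c$. It leaves with the minimum of $c$ and the labels of the marked sites of that class. For $j<c$, this minimum equals $j$ exactly when no smaller label is marked and some label $j$ is marked. The probability of this is \eqref{eq:rule}. Since comparators only permute labels, class $i$ then loses one label $j$ and gains one label $c$. If the minimum is $c$, row $i$ is unchanged.

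Comparisons inside the class of $y$ do not affect the table. Insertion on the right is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:i-table}]
Let $\phi(x)=j$ for $x\in I_j$. This map is nondecreasing, so applying it to the labels commutes with every comparator. By \eqref{eq:cp}, the sequence $(\phi(Y_y(t)))_y$ has the law of $\phi\circ Y(t)^{-1}$, which is the law of $\eta_t$. Theorem~\ref{thm:path} and Lemma~\ref{lem:table} now show that
\[
A_W(i,j)=\#\{y\in W:\sigma(y)=i,\ X^W_y(t)\in I_j\}
\]
is distributed as the table chain with input $\eta_t$.

The map $\phi$ is constant on all but finitely many $t$-cells, and $X^W(t)$ stabilizes on the exceptional cells. Hence, for large $W$, we have $\phi(X_y^W(t))=\phi(X_y(t))$ for all $y$ simultaneously. From then on, $A_W(i,j)$ increases to $N_t(i,j)$.
\end{proof}

\subsection{Two death chains}
For Theorem~\ref{thm:i-block} we need two Markov steps on the pairs of integers $0\le h\le d$.
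\begin{itemize}
\item Step I moves $(h,d)$ to $(h-1,d)$ with probability $1-q^h$.
\item Step II moves $(h,d)$ to $(h-1,d-1)$ with probability $1-q^h$, and to $(h,d-1)$ with probability $q^h-q^d$.
\end{itemize}
With the remaining probability the pair stays put.

\begin{lemma}\label{lem:death}
Let $0\le c\le k$. Start from $(h,d)$ with $d=h+k-c$. Make $c$ steps of type I and then $r$ steps of type II, and call the result $(h',d')$. Then
\[
\EE\,\theta^{k+h'-d'}=K_k(\theta;h,r,c).
\]
\end{lemma}

\begin{proof}
Put $\varphi_i(n)=(q^{-n};q)_i$. Comparing factors gives, for every integer $n$,
\begin{equation}\label{eq:eigen}
(1-q^n)\varphi_i(n-1)=(q^i-q^n)\varphi_i(n).
\end{equation}
Let $\varphi_{ij}(h,d)=\varphi_i(h)\varphi_j(d-i)$. By \eqref{eq:eigen}, this is an eigenfunction of step I with eigenvalue $q^i$. Its expectation after step II is, by two uses of \eqref{eq:eigen},
\[
\varphi_i(h)\bigl[(q^i-q^d)\varphi_j(d-i-1)+q^d\varphi_j(d-i)\bigr]=q^{i+j}\varphi_{ij}(h,d).
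\]
Thus $\EE\,\varphi_{ij}(h',d')=q^{ic+(i+j)r}\varphi_{ij}(h,d)$.

The $q$-Chu--Vandermonde sum \cite[(1.5.3)]{GR}, with lower parameter zero, reads
\[
\theta^n=\sum_{i=0}^nb_i(\theta)\varphi_i(n),\qquad n\ge0.
\]
Apply it to $\theta^{h'}$ and then, in the $i$th term, to $(\theta^{-1})^{d'-i}$. We get
\[
\theta^{h'-d'}=\sum_{i=0}^{h}\sum_{j=0}^{d-i}\theta^{-i}\,b_i(\theta)\,b_j(\theta^{-1})\,\varphi_{ij}(h',d').
\]
We could enlarge the range of summation here because $\varphi_{ij}(h',d')=0$ unless $i\le h'$ and $j\le d'-i$. Taking expectations gives \eqref{eq:kernel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:i-block}}
\begin{proof}
First suppose that $\zeta(y)=1$ for $y<-M$ and $\zeta(y)=0$ for $y\ge k+M$. Let $P^-$ and $H^-$ be the sets of first-class particles and holes in $[-M,-1]$. Define $P^+$ and $H^+$ in the same way for $[k,k+M-1]$, and let $B=[0,k-1]$. Call a label \emph{low} if it is at most $x$, and \emph{high} otherwise. By \eqref{eq:cp}, we may take $\eta_t^x(y)$ to be the indicator that $Y_y(t)$ is low. We apply Theorem~\ref{thm:path} with an admissible list made of three stages.

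\emph{Stage 1.} Sort the two sides separately, inserting $-1,\ldots,-M$ into one window and $k,\ldots,k+M-1$ into another. After $n$ insertions on the left, let $Z_n$ be the number of holes in the window with high labels. The number of first-class particles in it with low labels is then $Z_n-G_n^-$.

The count $Z_n$ can change only when the new site is a hole with a high label, that is, at an up-step of $G^-$. It then increases by one exactly when the comparisons with all the low first-class labels are unmarked. This has probability $q^{Z_n-G_n^-}$. So $H^-$ ends with $D^-$ high labels. Symmetrically, and with independent marks, $P^+$ ends with $D^+$ low labels. The current order of priorities is
\[
P^-,\ H^-,\ B,\ P^+,\ H^+.
\]
From now on let $h$ and $d$ be the numbers of high labels in $H^-$ and in $H^-\cup B$. At present $h=D^-$ and $d=D^-+k-C$.

\emph{Stage 2.} Move the sites of $B$ past $H^-$ in the order of priorities, one at a time. A site with a high label changes neither count. A site with a low label exchanges it for a high one with probability $1-q^h$. This gives $C$ steps of type I.

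\emph{Stage 3.} Move the sites of $P^+$, one at a time, past $H^-$ and then past $B$. Again only low labels matter. Such a site takes a high label from $H^-$ with probability $1-q^h$. It takes one from $B$ with probability $q^h(1-q^{d-h})$. This gives $D^+$ steps of type II.

The order is now the required one, and $N=k-(d-h)$. So Lemma~\ref{lem:death} proves the formula in this case.

For general $\zeta$, replace it by $1$ on $y<-M$ and by $0$ on $y\ge k+M$, and let $M\to\infty$. In the graphical construction, $N$ is eventually unaffected by this replacement. The modified paths agree with $G^\pm$ for $M$ steps and have no later up-steps, so their soft maxima eventually equal $D^\pm$. Since $0\le K_k\le1$ by Lemma~\ref{lem:death}, bounded convergence applies.
\end{proof}

\begin{remark}\label{rem:one}
For $k=1$, the derivative of \eqref{eq:kernel} at $\theta=1$ is
\[
1+\sum_{i\ge1}\frac{q^{i(r+1)}}{1-q^i}\Bigl[(q^{-d};q)_i-q^{ic}(q^{-h};q)_i\Bigr].
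\]
Put $F_h(u)=\sum_{i=0}^hu^i(q^{-h};q)_i$. The expression above equals $F_h(q^{r+1})$ for $c=1$ and $1-q^{r-h}F_h(q^{r+1})$ for $c=0$. These are the values of the kernel $K_q(h,r,c)$ in \cite[Theorem~1.2]{BD}. The second value appears in this form in the proof of their Lemma~6.3.
\end{remark}

\section{The rarefaction limit for general initial configurations}\label{sec:fan}

We use the outward list throughout this section. To prove Theorem~\ref{thm:i-fan} we must control the insertion of a distant site $-n$ at all times at once. At a fixed time, it affects a given particle inside its fan with probability exponentially small in $n$. This handles all times up to $e^{\varepsilon n}$. After that, the labels in $[-n,n]$ no longer cross a given ray.

\subsection{Technical estimates}

\begin{lemma}\label{lem:ray}
For each $|v|<\gamma$, as $s\to\infty$,
\[
\PP\bigl(|Y_0(t)-vt|\le t^{3/4}\text{ for some }t\ge s\bigr)=O(s^{-1/8}).
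\]
\end{lemma}

\begin{proof}
We first show that, for an integer $x$ with $u=x/t\in(-\gamma,\gamma)$,
\begin{equation}\label{eq:defect}
\EE\bigl[(Y_0(t)-x)_+;\,U_0<u\bigr]+\EE\bigl[(x-Y_0(t))_+;\,U_0>u\bigr]\le f_t(x)-\gamma t\rho(u)^2.
\end{equation}
For $n\ge0$, let $S_n=\{y:Y_y(nt)\le nx\}$. Checking the contribution of each $y$ gives
\begin{equation}\label{eq:sets}
|S_0\cap S_1^c\cap S_n|+|S_0^c\cap S_1\cap S_n^c|=|S_0\setminus S_1|+|S_1\setminus S_n|-|S_0\setminus S_n|.
\end{equation}
Let $\Delta_n$ be the expectation of the left side.

Condition on the past at time $t$, and rename the particles by their positions at that time. The future is then a $\prec$-ASEP for some order $\prec$. So \eqref{eq:extremal} gives $\EE|S_1\setminus S_n|\le f_{(n-1)t}((n-1)x)$ for $n\ge1$. Taking expectations in \eqref{eq:sets} and telescoping, we obtain
\[
\frac1M\sum_{n=1}^M\Delta_n\le f_t(x)-\frac{f_{Mt}(Mx)}M.
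\]
By stationarity, $f_{Mt}(Mx)=\EE(Y_0(Mt)-Mx)_+$. Fatou's lemma therefore gives
\[
\liminf_{M\to\infty}\frac{f_{Mt}(Mx)}M\ge t\,\EE(U_0-u)_+=\gamma t\rho(u)^2.
\]
It also gives
\[
\liminf_{n\to\infty}\Delta_n\ge\sum_{y\le0}\PP(Y_y(t)>x,\ U_y<u)+\sum_{y>0}\PP(Y_y(t)\le x,\ U_y>u).
\]
By stationarity, the last expression is the left side of \eqref{eq:defect}. This proves \eqref{eq:defect}.

Now put $t_j=j^4$, and let $j\ge J=\lfloor s^{1/4}\rfloor$ with $s$ large. Then $t_{j+1}-t_j\le5j^3$. Except with probability exponentially small in $j^3$, particle $0$ makes at most $20j^3$ jumps during $[t_j,t_{j+1}]$. In that case, if $|Y_0(t)-vt|\le t^{3/4}$ for some $t$ in this interval, then
\begin{equation}\label{eq:near}
|Y_0(t_j)-vt_j|\le30j^3.
\end{equation}

Take $x=\lfloor vt_j-j^{7/2}\rfloor$. If \eqref{eq:near} holds and $U_0<v-2J^{-1/2}$, then $U_0<x/t_j$ and $Y_0(t_j)-x\ge j^{7/2}/2$. By \eqref{eq:defect}, \eqref{eq:mean} and Markov's inequality, this has probability $O(j^{-3/2})$. The case $U_0>v+2J^{-1/2}$ is the same, with $x=\lceil vt_j+j^{7/2}\rceil$. Summing over $j\ge J$ and adding $\PP(|U_0-v|\le2J^{-1/2})$ gives the bound $O(J^{-1/2})$.
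\end{proof}

\subsection{Localization at all times}
Fix a particle $a$ in a fan, and drop $a$ from the notation $p_L,p_R,v_L,v_R$. Let $|y|>|a|$, and suppose that $y$ and $a$ form an inversion. Denote by $\Gamma_y(t)$ the label of $y$ during its insertion, just before its comparison with $a$. The path $\Gamma_y$ is a particle trajectory in one of the intermediate ASEPs $X^{(n)}$. In particular, it makes unit jumps at rate at most $2$.

\begin{lemma}\label{lem:local}
Let $v\in(v_L,v_R)$. Almost surely, for all but finitely many such $y$,
\[
\Gamma_y(t)\le vt\ \text{ for all }t\ge0\quad\text{if }y<0,\qquad
\Gamma_y(t)\ge vt\ \text{ for all }t\ge0\quad\text{if }y>0.
\]
\end{lemma}

\begin{proof}
We treat $y=-n$. The other case is its mirror image, because the argument does not depend on which of $-n$ and $n$ is inserted first.

\emph{Step 1: a fixed time.} Choose $u\in(v_L,v)$. Since $\PP(U_0\ge u)=\rho(u)<p_L$, there are $\delta>0$ and $T\ge1/(v-u)$ such that the variables
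\[
B_z=\ind\{Y_z(t)-z>ut\text{ for some }t\ge T\}
\]
have mean less than $p_L-2\delta$. By the ergodic theorem, almost surely the event
\[
\Omega_n=\Bigl\{\sum_{-n<z<0}\bigl(\ind\{z\prec a\}-B_z\bigr)\ge\delta n\Bigr\}
\]
occurs for all large $n$. This event depends only on $Y$.

Fix $t\ge T$, and call a label low if it is at most $ut$. Let $P$ be the set of sites $z\prec a$ in the current window. We follow the multiset of labels held by $P$.
\begin{itemize}
\item A right insertion either leaves this multiset unchanged or adds one label to it.
\item A left insertion of $z\prec a$ adds the label $Y_z(t)$.
\item Any other left insertion of a site $z$ adds $Y_z(t)$ and then removes one label.
\end{itemize}
So right insertions do not decrease the number of low labels in $P$. A left insertion of $z<0$ changes this number by at least
\[
\ind\{z\prec a\}-\ind\{Y_z(t)>ut\}\ge\ind\{z\prec a\}-B_z.
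\]
On $\Omega_n$, the set $P$ therefore holds at least $\delta n$ low labels when $-n$ is inserted.

The site $-n$ meets all of $P$ before it meets $a$. If any comparison with a low label is marked, then $\Gamma_{-n}(t)$ is low. These marks are independent of $Y$ and of the earlier marks at time $t$. Hence
\begin{equation}\label{eq:fixed}
\PP\bigl(\Gamma_{-n}(t)>ut,\ \Omega_n\bigr)\le q^{\delta n},\qquad t\ge T.
\end{equation}

\emph{Step 2: an exponentially long time.} Choose $\varepsilon>0$ with $e^{3\varepsilon}q^\delta<1$, and put $L_n=\lceil e^{\varepsilon n}\rceil$. Consider the grid
\[
T+jL_n^{-2},\qquad 0\le j\le L_n^3.
\]
By \eqref{eq:fixed}, the probability that $\Omega_n$ occurs and $\Gamma_{-n}(s)>us$ at some grid point $s$ is at most $(L_n^3+1)q^{\delta n}$. The probability that $\Gamma_{-n}$ jumps twice in some grid interval is at most $L_n^3(2L_n^{-2})^2$. Both bounds are summable in $n$.

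So almost surely, for all large $n$, every $t\in[T,T+L_n]$ has an adjacent grid point $s$ with
\[
\Gamma_{-n}(t)=\Gamma_{-n}(s)\le us\le ut+1\le vt.
\]

\emph{Step 3: the remaining times.} For large $n$ we have $n+1\le L_n^{3/4}$. Lemma~\ref{lem:ray} and stationarity then give
\[
\PP\bigl(|Y_z(t)-vt|\le1\text{ for some }|z|\le n\text{ and }t\ge L_n\bigr)=O(nL_n^{-1/8}).
\]
This is summable, and $\Gamma_{-n}(t)$ always belongs to $\{Y_z(t):|z|\le n\}$. So, for large $n$, the difference $\Gamma_{-n}(t)-vt$ avoids $[-1,1]$ after time $L_n$. Its jumps have size one, so it keeps the negative sign that it has at time $T+L_n$.

Finally, for $t\le T$ the label $\Gamma_{-n}(t)$ lies in the $T$-cell of $-n$. For large $n$ this cell is to the left of $-T$, and $-T\le vt$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:i-fan}}
\begin{proof}
\emph{The limiting marks.} We show by induction that each $X^{(n)}$ has limiting speeds. This holds for $X^{(0)}=Y$.

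If the two particles of $e_n$ have different speeds in $X^{(n-1)}$, they are eventually never neighbors, so $R_n(\infty)<\infty$. In this case put $\omega^*_{e_n}=\xi_{n,R_n(\infty)}$. If the speeds are equal, the comparator has no effect on them, and we put $\omega^*_{e_n}=\xi_{n,0}$. In both cases the speeds of $X^{(n)}$ are obtained from those of $X^{(n-1)}$ by applying $\cmp_{e_n}$ when $\omega^*_{e_n}=1$.

The chosen index is $\mathcal F_{n-1}$-measurable. As in Theorem~\ref{thm:path}, the marks $\omega^*$ are therefore standard and independent of $Y$. We have shown that
\[
V^W:=\lim_{t\to\infty}X^W(t)/t=\srt_W(U,\omega^*).
\]

\emph{Inside the fan.} Fix rationals $v_L<v<w<v_R$. A left insertion of $y$ either keeps the label of $a$ or raises it to $\Gamma_y(t)$. A right insertion either keeps it or lowers it to $\Gamma_y(t)$. Apply Lemma~\ref{lem:local} with $v$ on the left and with $w$ on the right. We obtain a random window $W_0$ such that, for $W\supset W_0$ and all $t\ge0$:
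\begin{enumerate}
\item[(i)] $X_a^W(t)\vee vt$ is nonincreasing in $W$, and $X_a^W(t)\wedge wt$ is nondecreasing in $W$;
\item[(ii)] the point of $[vt,wt]$ nearest to $X^W_a(t)$ does not depend on $W$.
\end{enumerate}
These statements extend to the limit $X_a(t)$. After division by $t$, they also pass to $V_a^W$.

\emph{The edges.} Let $u>v_R$ be rational. We claim that $V_a^W\le u$ for infinitely many $W$. This is clear if $u\ge\gamma$, so assume $u<\gamma$. Then $\rho(u)<p_R$. In the sorting of $U$, let
\[
Z_W=\#\{z\in W:z\succ a,\ V_z^W>u\}.
\]

A late left insertion of $y$ does not change $Z_W$. Indeed, if $y\prec a$, it meets no site $z\succ a$. If $y\succ a$, then by Lemma~\ref{lem:local} it joins those sites with a label at most $v<u$.

A right insertion of $y>|a|$ changes $Z_W$ by
\[
\ind\{U_y>u\}-\ind\{y\prec a\}+\chi_y,
\]
where $\chi_y$ indicates that $y\prec a$ and that $y$ reaches $a$ with a label at most $u$. To see this, note that the sites $z\succ a$ gain the label $U_y$. When $y\prec a$, they also lose the label with which $y$ reaches $a$.

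Since $\rho(u)<p_R$, the ergodic theorem shows that the partial sums of $\ind\{U_y>u\}-\ind\{y\prec a\}$ have lower limit $-\infty$. As $Z_W\ge0$, we must have $\chi_y=1$ infinitely often. The variable $\chi_y$ is determined by $U$ and the marks listed before $(a,y)$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $y$ satisfy both $\chi_y=1$ and $\omega^*_{(a,y)}=1$. After each such insertion $V_a^W\le u$, which proves the claim.

\emph{Conclusion.} Choose $W\supset W_0$ with $V_a^W\le u$. By (i),
\[
\limsup_{t\to\infty}\frac{X_a(t)}t\le u,\qquad \limsup_{W'\uparrow\ZZ}V_a^{W'}\le u.
\]
Let $u\downarrow v_R$, and argue symmetrically at $v_L$. All limit points of $X_a(t)/t$ and of $V_a^W$ then lie in $[v_L,v_R]$. By (ii), they all have the same nearest point in $[v,w]$. Letting $v\downarrow v_L$ and $w\uparrow v_R$ shows that they coincide. This proves (a).

For (b), choose the rationals so that $v<V_a<w$. Then $vt<X_a(t)<wt$ for all $t$ beyond some $t_0$. By (ii), $X_a^W(t)=X_a(t)$ for these $t$ and all $W\supset W_0$. By Theorem~\ref{thm:path}, enlarging $W$ gives the same equality on $[0,t_0]$.
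\end{proof}

\begin{corollary}\label{cor:transfer}
Let $E$ be a measurable set of paths, and suppose that membership in $E$ is unaffected by changes on bounded time intervals. If $\PP(Y_y\in E)=0$ for all $y$, then every particle $a$ in a fan satisfies
\[
\PP\bigl(X_a\in E,\ v_L(a)<V_a<v_R(a)\bigr)=0.
\]
In particular, the law of $V_a$ is absolutely continuous in the open fan.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:i-fan}(b), it suffices to show that $\PP(X^{(n)}_y\in E)=0$ for all $n$ and $y$. Run the $\prec_{n-1}$-ASEP and the $\prec_n$-ASEP with the same clocks. They agree until a clock rings on a bond occupied by the two particles of $e_n$. If this happens, they agree from then on with these two names exchanged. So each trajectory of the second process eventually coincides with a trajectory of the first, and induction on $n$ applies.

For the last assertion, let $E$ consist of the paths whose limiting speed lies in a given Lebesgue-null Borel set.
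\end{proof}

\section{Explicit examples}\label{sec:examples}

We extend the renewal formula of \cite[Proposition~7.4]{BD} from one second-class particle to any number. Let $G_0,G_1,\ldots$ be independent positive integer-valued variables, where $G_1,G_2,\ldots$ are identically distributed with mean $\mu<\infty$. Place first-class particles at $-G_0,\ -G_0-G_1,\ldots$, second-class particles at $0,\ldots,k-1$, and holes at all other sites. Put
\[
\psi_0(s)=\EE s^{G_0-1},\qquad \psi(s)=\EE s^{G_1-1}.
\]

\begin{proposition}\label{prop:renewal}
Let $\gamma(1-2/\mu)<v<\gamma$, and put $\rho=\rho(v)$ and $s_i=1-\rho(1-q^i)$. Then
\[
\PP\Bigl(\max_{0\le a<k}V_a\le v\Bigr)=(1-\mu\rho)\,\frac{\psi_0(s_k)}{\psi(s_k)}\prod_{i=1}^{k-1}\frac{s_i-q^i/\psi(s_i)}{1-q^i}.
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:i-block} with $x=\lfloor vt\rfloor$. The path $G^+$ has no up-steps, so $D^+=0$. In Lemma~\ref{lem:death} with $r=0$, we have $h'=d'$ exactly when $c=k$ and none of the steps of type I moves. Thus
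\[
\PP(N=k)=\EE\bigl[q^{kD^-};\,C=k\bigr].
\]

We use two facts from~\cite{BD}. First, by local equilibrium and their Lemma~6.4, $(D^-,C)$ converges in law to a pair of independent variables $(H,\operatorname{Bin}(k,1-\rho))$. Here $H$ is the $q$-soft maximum of $G^-$ with $\eta^x_t$ replaced by i.i.d.\ Bernoulli$(1-\rho)$ variables. The speeds have no atom at $v$ by Corollary~\ref{cor:transfer}, so the required probability is $(1-\rho)^k\,\EE q^{kH}$.

Second, the proof of their Proposition~7.4 shows that $H$ is distributed as an independent sum $H_0+\operatorname{Bin}(G_0-1,\rho)$, where
\[
H_0\overset{\mathrm d}=H_0+J-D.
\]
Here $J$ is a $\operatorname{Bin}(G_1-1,\rho)$ variable independent of $H_0$. Given $H_0$ and $J$, the variable $D$ is Bernoulli with parameter $(1-\rho)(1-q^{H_0+J})$.

Put $s(\theta)=1-\rho+\rho\theta$ and $g(\theta)=\EE\theta^{H_0+J}=\psi(s(\theta))\,\EE\theta^{H_0}$. Taking generating functions in the last identity gives
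\[
(1-\rho)(1-\theta)\,g(q\theta)=\Bigl(s(\theta)-\frac{\theta}{\psi(s(\theta))}\Bigr)g(\theta),\qquad 0<\theta<1.
\]
Dividing by $1-\theta$ and letting $\theta\uparrow1$, we get $(1-\rho)g(q)=1-\mu\rho$. The choices $\theta=q,\ldots,q^{k-1}$ then give
\[
(1-\rho)^kg(q^k)=(1-\mu\rho)\prod_{i=1}^{k-1}\frac{s_i-q^i/\psi(s_i)}{1-q^i}.
\]
The result follows because $\EE q^{kH}=g(q^k)\,\psi_0(s_k)/\psi(s_k)$.
\end{proof}

\begin{example}
If all gaps equal one, the formula gives $(1-\rho)^k$, which is the result of~\cite{GSZ} up to reflection. If the first-class particles start at $-2,-4,-6,\ldots$ and $k=2$, it gives
\[
\PP(V_0\le v,\ V_1\le v)=\frac{(1-2\rho)(1-2\rho+\gamma\rho^2)}{1-\gamma\rho},\qquad 0<v<\gamma.
\]
\end{example}

\end{document}
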